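\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\de}{\partial}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
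\DeclareMathOperator{\dv}{div}

\title[A short proof of inviscid damping in Boussinesq]{A short proof of nonlinear
inviscid damping and shear-buoyancy instability in the two-dimensional Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inviscid damping, shear-buoyancy instability, stratified Couette flow, Gevrey regularity}
\subjclass[2020]{35Q35, 76F10}

\begin{document}

\begin{abstract}
We consider Gevrey perturbations of size $\eps$ of a stably stratified Couette flow in the
two-dimensional inviscid Boussinesq equations, with Richardson number above $1/4$.
Bedrossian, Bianchini, Coti Zelati and Dolce proved that, up to times of order $\eps^{-2}$,
velocity and density decay like $t^{-1/2}$ while vorticity and density gradient grow like
$t^{1/2}$. We give a short, self-contained proof of their theorem. It has three ingredients:
(A) coordinates determined once and for all by the initial datum;
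(B) a top-order energy at the level of the velocity, with one explicit weight that does not
distinguish resonant from non-resonant modes;
(C) an interpolation argument, which allows the top-order norm to grow like a large power of
time without affecting the sharp rates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

We study an inviscid stratified fluid on $\TT\times\RR$, in the Boussinesq approximation, near
the Couette flow $(y,0)$ with a density that decreases linearly with height. The velocity
perturbation $\bu=(u^x,u^y)$ and the rescaled density perturbation $\theta$ solve
\begin{equation}\label{eq:vel}
\begin{cases}
\de_t\bu+y\de_x\bu+(u^y,0)+\bu\cdot\nabla\bu+\nabla p=-(0,\beta^2\theta),\qquad \dv\bu=0,\\
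\de_t\theta+y\de_x\theta+\bu\cdot\nabla\theta=u^y,
\end{cases}
\end{equation}
where $\beta>0$ is the Brunt--V\"ais\"al\"a frequency. With $\nabla^\perp=(-\de_y,\de_x)$,
$\bu=\nabla^\perp\psi$ and $\omega=\Delta\psi$, this becomes
\begin{equation}\label{eq:vort}
\de_t\omega+y\de_x\omega+\bu\cdot\nabla\omega=-\beta^2\de_x\theta,\qquad
\de_t\theta+y\de_x\theta+\bu\cdot\nabla\theta=\de_x\psi .
\end{equation}

The Miles--Howard condition \cite{Miles,Howard} for spectral stability reads $\beta^2>1/4$.
In this range the linearized velocity and density decay like $t^{-1/2}$, and the vorticity
grows like $t^{1/2}$. These rates go back to Hartman \cite{Hartman}. Rigorous proofs were
given by Yang and Lin \cite{YL} and by Bianchini, Coti Zelati and Dolce \cite{BCZD}.

For homogeneous fluids, nonlinear inviscid damping was established by Bedrossian and
Masmoudi \cite{BM}. Their method uses coordinates that evolve with the mean flow, and a
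Fourier weight that gives different regularity to resonant and non-resonant modes in order to
control echoes. It underlies much of the later theory, for example \cite{IJ,HIZ}, and some
Gevrey regularity is necessary \cite{DM}. Bedrossian, Bianchini, Coti Zelati and Dolce
\cite{BBCZD} adapted the method to \eqref{eq:vort} and showed that the linear behavior
persists up to times of order $\eps^{-2}$. To our knowledge theirs is the only available
proof; see also the survey \cite{survey}. Echoes around traveling waves of \eqref{eq:vort}
are studied in \cite{Zil22}, and a related long-time result in magnetohydrodynamics is
\cite{Knobel}.

\subsection{The main result}
Our aim is to give a simpler proof of the main theorem of \cite{BBCZD}. We use the notation
\[
\norm{f}_{\G^\lambda}^2=\sum_{k\in\ZZ}\int_\RR \e^{2\lambda(|k|+|\eta|)^s}|\wh f(k,\eta)|^2\dd\eta,
\qquad f_0=\frac1{2\pi}\int_\TT f\dd x,\qquad f_{\neq}=f-f_0 .
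\]

\begin{theorem}\label{thm:main}
Let $\beta>1/2$, $1/2<s\le1$ and $\lambda_0>\lambda'>0$. There are $\delta_0\in(0,1)$ and
$K_0>0$, depending only on these parameters, with the following property. Let
$0<\delta\le\delta_0$ and $0<\eps\le\eps_0:=\delta^2$, and assume that
\begin{equation}\label{eq:data}
\norm{\bu^{in}}_{L^2}+\norm{\omega^{in}}_{\G^{\lambda_0}}+\norm{\theta^{in}}_{\G^{\lambda_0}}\le\eps .
\end{equation}
Then \eqref{eq:vel} has a unique smooth solution for $0\le t\le\delta^2\eps^{-2}$. On this
interval, with $\Phi(t,y)=\int_0^tu_0^x(\tau,y)\dd\tau$,
\begin{gather}
\norm{u^x_0(t)}_{\G^{\lambda'}}+\norm{\theta_0(t)}_{\G^{\lambda'}}\lesssim\eps,\label{eq:main1}\\
\norm{\omega(t,x+ty+\Phi(t,y),y)}_{\G^{\lambda'}}
+\jap t\norm{\theta_{\neq}(t,x+ty+\Phi(t,y),y)}_{\G^{\lambda'}}\lesssim\eps\jap t^{1/2},\label{eq:main2}\\
\norm{u^x_{\neq}(t)}_{L^2}+\norm{\theta_{\neq}(t)}_{L^2}+\jap t\norm{u^y(t)}_{L^2}
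\lesssim\eps\jap t^{-1/2}.\label{eq:main3}
\end{gather}
If moreover
$\mathcal I:=\norm{\omega^{in}_{\neq}}_{H^{-1}}+\norm{\theta^{in}_{\neq}}_{L^2}\ge K_0\delta\eps$, then
\begin{equation}\label{eq:main4}
\mathcal I\jap t^{1/2}\lesssim\norm{\omega_{\neq}(t)}_{L^2}+\norm{\nabla\theta_{\neq}(t)}_{L^2}
\lesssim\eps\jap t^{1/2}.
\end{equation}
The implicit constants depend only on $\beta,s,\lambda_0,\lambda'$.
\end{theorem}

For fixed $\delta$, both bounds in \eqref{eq:main4} are comparable to $\eps\jap t^{1/2}$, and
we obtain \cite[Theorem 1]{BBCZD}. The thresholds depend on $\lambda'$, as they do in the
bootstrap proposition of \cite{BBCZD}, although $\lambda'$ is not displayed among their
arguments in the theorem there. The zero-mean assumption of \cite{BBCZD} is not needed.

The proof rests on three observations.

\smallskip
\noindent(A) \emph{The coordinates need not evolve.} The mean flow differs from its initial
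value by $O(\eps^2)$. Over a time $\delta^2\eps^{-2}$ this difference moves particles by
$O(\delta^2)$, which costs only a small part of the Gevrey radius. We therefore straighten the
initial shear. The resulting coefficients are independent of time and smoother than the unknowns.

\smallskip
\noindent(B) \emph{At the level of the velocity, one growth rate covers every term.} We
estimate the density together with the vorticity minus one physical derivative. For this pair
the linear terms and the echoes all act at a rate $O((1+|t-\eta/k|)^{-1})$. A single weight,
defined by integrating such a rate in time, absorbs them.

\smallskip
\noindent(C) \emph{The top-order estimate can be very lossy.} It gives growth like
$t^{\beta^2+8}$. By interpolation, a norm slightly stronger than the bootstrap norm then loses
at most $t^{1/4}$, and the equation for the linear profile tolerates this loss.

\smallskip
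As a result, we need no toy model, no resonant intervals and no energy for the coordinate
system. The elliptic estimate is a Neumann series. The case analysis of the nonlinear terms
is replaced by one trilinear estimate with two frequency regions (Section \ref{sub:NL}).

Several ingredients are borrowed. The symmetric variables and the energy in Lemma
\ref{lem:lin} come from \cite{BCZD,BBCZD}, following \cite{ADM}. Decreasing Fourier weights,
the splitting into transport and reaction, and the rate $(1+|t-\eta/k|)^{-1}$ come from
\cite{BM}; our weight is a relative of the non-resonant weight there. See also
\cite{Alinhac} for ghost weights and \cite{WZ} for an explicit multiplier that controls
echoes in a viscous problem. Coordinates adapted to a prescribed shear are standard in linear
and viscous problems \cite{Zil17,BVW,BCZD}, and \cite{Dolce} shows how much simpler the
Euler problem becomes if the mean flow is assumed to vanish. Gevrey estimates with a shrinking
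radius are classical \cite{LO}. So is the coupling of a growing high norm with a bounded low
norm, which is also used in \cite{BBCZD}. Our contribution is the combination (A)--(C) and the
weight of Section \ref{sec:weights}. No result from the works cited is used without proof.

\subsection{Organization of the article}
Section \ref{sec:outline} introduces the unknowns, the weights and the bootstrap Proposition
\ref{prop:boot}. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from it. Sections
\ref{sec:weights} and \ref{sec:ell} contain the estimates on the weights and on the stream
function, which do not use the bootstrap hypothesis. The two energy estimates are in
Sections \ref{sec:hi} and \ref{sec:lo}.

\subsection{Notations and conventions}
All functions are real-valued, and $\norm\cdot$ is the $L^2$ norm. Frequencies are
$K=(k,\eta)\in\ZZ\times\RR$, with $|K|=|k|+|\eta|$ and $\int\mathrm dK=\sum_k\int\mathrm d\eta$.
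We set $\jap\cdot=1+|\cdot|$ and identify Fourier multipliers with their symbols. A function of
the vertical variable alone is viewed as a function on $\TT\times\RR$. Implicit constants may
depend on $\beta,s,\lambda_0,\lambda'$, but never on $t,\eps,\delta$.

In convolutions we write $K=K'+J$. For $0<\alpha\le1$,
\begin{gather}
\jap K\le\jap J\jap{K'},\qquad
|\jap K^\alpha-\jap{K'}^\alpha|\le\min\{|J|^\alpha,\ |J|\jap{K'}^{\alpha-1}\},\label{eq:elem}\\
\jap K^{1/2}\le\jap{K'}^{1/2}+\tfrac12|J|^{1/2}\qquad\text{if }|J|\le\jap{K'}.\label{eq:concave}
\end{gather}
We fix the radii $\lambda_i=\lambda_0-i(\lambda_0-\lambda')/6$ for $1\le i\le5$, and we put
$T=\delta^2\eps^{-2}$ and $\nu(t)=\eps\jap t^{-3/2}+\eps^2$. Since $\eps\le\delta^2$, on $[0,T]$ we have
\begin{equation}\label{eq:small}
\eps\jap t^{1/2}\le2\delta,\qquad \nu(t)\jap t\le3\delta^2,\qquad\int_0^T\nu\dd t\le3\delta^2 .
\end{equation}

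%======================================================================
\section{Outline of the proof}\label{sec:outline}
%======================================================================

\subsection{Change of coordinates}
Let $\bar u(y)$ and $\bar\theta(y)$ be the $x$-averages of $u^x$ and $\theta$ at time zero.
Since $\bar u'=-\omega_0^{in}$, both are $O(\eps)$ in $\G^{\lambda_0}$. Define
\[
v=U(y):=y+\bar u(y),\qquad z=x-tv,\qquad a(v)=U'(y),\qquad c(v)=1-\bar\theta'(y).
\]
Then $\de_x=\de_z$ and $\de_y=a\de_v^L$, where $\de_v^L=\de_v-t\de_z$, while $\de_t+U\de_x$
becomes $\de_t$. Also $U''=aa'$. The new unknowns $\Omega,\Theta,\Psi$, functions of $(t,z,v)$,
and $b(t,v)$ are given by
\begin{equation}\label{eq:unknowns}
\omega=-\bar u'+a\Omega,\qquad\theta=\bar\theta+\Theta,\qquad\psi_{\neq}=\Psi,\qquad u_0^x=\bar u+b .
\end{equation}
From now on $\nabla$, $\nabla^\perp$ and $\dv$ acting on these unknowns refer to $(z,v)$. The
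operator $(\bu-(\bar u,0))\cdot\nabla_{x,y}$ becomes $V\cdot\nabla$, with
\[
V=(b,0)+a\nabla^\perp\Psi,\qquad\dv V=a'\de_z\Psi,\qquad \bV:=(V,\dv V).
\]
The equations \eqref{eq:vort}, together with the averaged momentum equation
$\de_tu^x_0=(u^y\omega)_0$, turn into
\begin{equation}\label{eq:sys}
\begin{cases}
\de_t\Omega+\dv(V\Omega)=-\beta^2a^{-1}\de_z\Theta+a'\de_z\Psi,\\
\de_t\Theta+V\cdot\nabla\Theta=c\,\de_z\Psi,\\
\de_tb=a(\Omega\de_z\Psi)_0,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:BS}
a^{-1}\de_z^2\Psi+\de_v^L(a\de_v^L\Psi)=\Omega_{\neq},\qquad \Psi_0=0,\qquad\Omega_0=-\de_vb .
\end{equation}
At $t=0$ we have $b=\Omega_0=\Theta_0=0$, and
\begin{equation}\label{eq:coeff}
\norm{(a-1,\ a^{-1}-1,\ a',\ c-1,\ \Omega(0),\ \Theta(0))}_{\G^{\lambda_1}}\lesssim\eps .
\end{equation}
Indeed, in the variables $(x,y)$ these functions are $\bar u'$, $-\bar u'/U'$, $\bar u''/U'$,
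$-\bar\theta'$, $\omega^{in}_{\neq}/U'$ and $\theta^{in}_{\neq}$. Let
$\ell=(\lambda_0+\lambda_1)/2$. Multiplication by $\bar u'$ has norm
$\lesssim\norm{\e^{\ell|K|^s}\wh{\bar u'}}_{L^1}\lesssim\eps$ on $\G^\ell$. By a Neumann
series, all six functions are $O(\eps)$ in $\G^\ell$. The composition Lemma \ref{lem:comp}
then gives \eqref{eq:coeff}.

With $\Delta_L=\de_z^2+(\de_v^L)^2$, the right-hand sides of the first two equations in
\eqref{eq:sys} are $-\beta^2\de_z\Theta+e_1$ and $\de_z\Delta_L^{-1}\Omega_{\neq}+e_2$, where
\begin{equation}\label{eq:e12}
e_1=\beta^2(1-a^{-1})\de_z\Theta+a'\de_z\Psi,\qquad
e_2=(c-1)\de_z\Psi+\de_z(\Psi-\Delta_L^{-1}\Omega_{\neq}).
\end{equation}

\subsection{The linearized dynamics}
Set $X=(\Omega_{\neq},\beta\de_z\Theta)$. The linearization at Couette flow is
$\de_t\wh X=\cM(t-\eta/k)\wh X$, with
\[
\cM(\tau)=\begin{pmatrix}0&-\beta\\ \beta j(\tau)^{-2}&0\end{pmatrix},\qquad j(\tau)=\sqrt{1+\tau^2}.
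\]
Let $H(\tau)$ be the invertible matrix that solves $H'=-H\cM$ with $H(0)=I$. The next lemma is
the only place where $\beta>1/2$ is used.

\begin{lemma}\label{lem:lin}
For all $\tau,\tau'\in\RR$ and $\mathsf x\in\mathbb C^2$,
\begin{gather}
|H(\tau)\mathsf x|\approx j(\tau)^{-1/2}|\mathsf x_1|+j(\tau)^{1/2}|\mathsf x_2|,\label{eq:H1}\\
|H(\tau)H(\tau')^{-1}-I|\lesssim|\tau-\tau'|\jap{\tau-\tau'}^{1/2}.\label{eq:H2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathsf x'=\cM\mathsf x$, so that $H(\tau)\mathsf x(\tau)=\mathsf x(0)$. As in
\cite{BCZD,BBCZD}, put $Z=j^{-1/2}\mathsf x_1$ and $Q=j^{1/2}\mathsf x_2$. Since $j'=\tau/j$,
\[
Z'=-\frac{j'}{2j}Z-\frac\beta jQ,\qquad Q'=\frac{j'}{2j}Q+\frac\beta jZ .
\]
The quantity $E=|Z|^2+|Q|^2+\beta^{-1}j'\operatorname{Re}(Z\overline Q)$ is comparable to
$|Z|^2+|Q|^2$, because $|j'|<1<2\beta$. It satisfies
$E'=\beta^{-1}j''\operatorname{Re}(Z\overline Q)$, so $|E'|\lesssim j''E$. As $j''>0$ and
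$\int_\RR j''=2$, we get $E(\tau)\approx E(0)$, which is \eqref{eq:H1}.

It follows from \eqref{eq:H1} that
$|H'(\tau)\mathsf x|\lesssim|H(\tau)\mathsf x|\lesssim\jap{\tau-\tau'}^{1/2}|H(\tau')\mathsf x|$
for every fixed $\mathsf x$. Integrating in $\tau$ gives \eqref{eq:H2}.
\end{proof}

For $k\ne0$ we regard $H$ and $j$ as Fourier multipliers, evaluated at $\tau=t-\eta/k$. The
\emph{profile} $Y=HX$ is constant under the linearized evolution, and
\begin{equation}\label{eq:Y}
|\wh Y|\approx j^{-1/2}|\wh\Omega|+|k|j^{1/2}|\wh\Theta|\qquad(k\ne0).
\end{equation}

\subsection{The nonlinear growth mechanism}
We define, for all $K$,
\[
D(t,K)=1+|k|+|\eta-kt|,\qquad W=D^{-1}\Omega .
\]
Thus $W$ has the size of the velocity. We will often use that
\begin{equation}\label{eq:jD}
D\le\jap t\jap K\quad\text{for all }K,\qquad\frac{\jap t}{\jap K}\lesssim j\le D\quad\text{for }k\neq0 .
\end{equation}

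The following heuristic motivates our weight; it is not used in the proof. Echoes come from a
high-frequency velocity acting on low-frequency gradients. The horizontal gradients of $\bu$
and $\theta$ have size $\eps t^{-1/2}\lesssim\delta/t$. The vertical gradients have size
$\eps t^{1/2}\lesssim\delta$, but they are multiplied by $u^y$, which is smaller than $\bu$ by
the factor $|k|/D\le\jap{t-\eta/k}^{-1}$. The linear terms carry the same factor. Hence
$(W,\Theta)$ should grow at a rate controlled by the distance from $t$ to the nearest critical
time. The mismatch between neighboring modes, which \cite{BM,BBCZD} build into their weights,
is already contained in the factor $D^{-1}$.

\subsection{Weights and energy functionals}
For $t\geq0$ and $\rho\ge1$ define
\begin{equation}\label{eq:rm}
r(t,\rho)=\sup_{n\in\mathbb N,\ n\ge1}\ \frac1{1+|t-\rho/n|},\qquad m(t,\rho)=\int_0^tr(\tau,\rho)\dd\tau .
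\end{equation}
We regard $r$ and $m$ as multipliers by evaluating them at $\rho(K)=\max\{1,|k|,|\eta|\}$. The
radius of regularity is
\[
\lambda(t)=\lambda_3-\frac1\delta\int_0^t\nu(\tau)\dd\tau .
\]
By \eqref{eq:small}, $\lambda(t)\in[\lambda_4,\lambda_3]$ on $[0,T]$ if $\delta$ is small. For
$\mu\ge0$ let
\[
B_\mu(t,K)=\exp\big(\lambda(t)\jap K^s+\mu\jap K^{1/2}\big),\qquad\norm f_\mu=\norm{B_\mu f}.
\]
These norms decrease in time. Lowering $\mu$ by any fixed amount pays for any fixed power of
$\jap K$, and in particular $\norm{\jap K^nB_{\mu'}\wh f}_{L^1}\lesssim\norm f_\mu$ for
$\mu'<\mu$. By \eqref{eq:elem}--\eqref{eq:concave}, $B_\mu(K)\le B_\mu(K')B_{\mu/2}(J)$ when
$|J|\le|K'|$. Young's inequality therefore gives
\begin{equation}\label{eq:algebra}
\norm{fg}_\mu\lesssim\norm f_\mu\norm g_\mu\qquad\text{for fixed }\mu\ge1 .
\end{equation}
Finally, set
\[
M=\beta^2+8,\qquad\sigma=100M,\qquad A=B_{150M}\,\e^{-Mm}.
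\]
The two energies are
\[
E_{hi}=\tfrac12\norm{A(W,\Theta)}^2,\qquad E_{lo}=\tfrac12\norm Y_\sigma^2 .
\]
Since $s>1/2$ and $\lambda_3<\lambda_1$, \eqref{eq:coeff} provides a constant $C_0$,
independent of $\delta$ and $\eps$, such that
\begin{equation}\label{eq:init}
E_{hi}(0)\lesssim\eps^2,\qquad\norm{Y(0)}_\sigma\le C_0\eps .
\end{equation}

\subsection{The bootstrap proposition}\label{sub:boot}
To justify the computations we work with truncated equations. Let $\Pi_R$ be the sharp
projection onto $|K|\le R$. Write \eqref{eq:sys} as $\de_t(\Omega,\Theta,b)=\mathcal N$, and
replace $\mathcal N$ and the initial data by their images under $\Pi_R$. We still determine
$\Psi$ from \eqref{eq:BS}, which is possible by Proposition \ref{prop:ell}. This gives a
locally Lipschitz ODE in $\Pi_RL^2$. It preserves the relation $\Omega_0=-\de_vb$, and its data
satisfy \eqref{eq:init}. The projection commutes with Fourier multipliers, disappears from
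energy identities and does not increase any of our norms. We therefore omit it from the
notation. All constants are independent of $R$.

\begin{proposition}\label{prop:boot}
Let $\delta_0$ be sufficiently small and $T_\star\le T$. Assume that a solution of the
truncated system satisfies
\begin{equation}\label{eq:hyp}\tag{H}
\norm{Y(t)}_\sigma\le4C_0\eps\qquad\text{for }0\le t\le T_\star .
\end{equation}
Then, on the same interval,
\begin{gather}
E_{hi}(t)\le E_{hi}(0),\label{eq:B1}\tag{B1}\\
\norm{Y(t)}_\sigma\le2C_0\eps,\qquad\norm{Y(t)-Y(0)}\lesssim\delta\eps .\label{eq:B2}\tag{B2}
\end{gather}
\end{proposition}

\subsubsection{Consequences of the bootstrap hypothesis}
The next lemma contains observation (A). It will be used twice.

\begin{lemma}\label{lem:decay}
Fix $\gamma\in\{0,\frac14\}$ and $1\le\mu'<\mu\le150M$. If
$\norm{(W,\Theta)_{\neq}}_\mu\lesssim\eps\jap t^{\gamma-1/2}$ on $[0,T_\star]$, then on this interval
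\begin{equation}\label{eq:decay}
\norm{(W,\Theta)}_{\mu'}+\jap t^{-1}\norm\Omega_{\mu'}+\jap t\norm\Psi_{\mu'}\lesssim\eps\jap t^{\gamma-1/2},
\qquad\norm{(b,\Theta_0)}_{\mu'}\lesssim\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
We prove each bound for all $\mu'<\mu$, so that losses of derivatives are harmless.
Proposition \ref{prop:ell} gives $\norm{D\Psi}_\mu\lesssim\eps\jap t^{\gamma-1/2}$. Together
with \eqref{eq:jD}, this proves \eqref{eq:decay} for the nonzero modes.

Next we insert \eqref{eq:BS} into the equation for $b$. Since
$(\de_z\Psi\,\de_z^2\Psi)_0=(\de_z\de_v^L\Psi\,\de_v^L\Psi)_0=0$, we find
\[
\de_tb=a\,\de_v\big(a\,\de_z\Psi\,\de_v^L\Psi\big)_0,\qquad
\de_t\Theta_0=-a\big(\nabla^\perp\Psi\cdot\nabla\Theta_{\neq}\big)_0 .
\]
By \eqref{eq:algebra} and \eqref{eq:mult}, both right-hand sides are
$O(\eps^2\jap t^{2\gamma-2})$ in $\norm\cdot_{\mu'}$. This is integrable in time, the norms
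decrease in time, and $b(0)=\Theta_0(0)=0$. Hence $\norm{(b,\Theta_0)}_{\mu'}\lesssim\eps^2$.
As $\Omega_0=-\de_vb$ and $\eps^2\lesssim\eps\jap t^{-1/2}$, the zero modes also satisfy the
first bound in \eqref{eq:decay}.
\end{proof}

By \eqref{eq:Y} and \eqref{eq:jD}, for $k\neq0$ we have
$|\wh W|+|\wh\Theta|\lesssim j^{-1/2}|\wh Y|\lesssim\jap t^{-1/2}\jap K^{1/2}|\wh Y|$. Thus
\eqref{eq:hyp} implies \eqref{eq:decay} with $\gamma=0$, for every fixed $\mu'\in[1,\sigma)$.
Using the definition of $\bV$ and \eqref{eq:mult}, we obtain in particular
\begin{equation}\label{eq:low}
\norm{(W,\Theta)}_{\sigma-1}+\norm{D\bV}_{\sigma-1}\lesssim\eps\jap t^{-1/2},\qquad
\norm\bV_{\sigma-1}\lesssim\nu(t).
\end{equation}

%======================================================================
\section{Proof of the main theorem}\label{sec:proof}
%======================================================================

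We assume Proposition \ref{prop:boot}. By \eqref{eq:init}, \eqref{eq:decay} and continuity,
every truncated solution extends to $[0,T]$. There it satisfies \eqref{eq:B2}, and
\eqref{eq:decay} with $\gamma=0$ and $\mu'=\sigma-1$. These bounds control all Sobolev norms
of the solutions and of their first time derivatives, uniformly in $R$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, with all space
derivatives, to a solution of \eqref{eq:sys}--\eqref{eq:BS}. The bounds pass to the limit by
weak lower semicontinuity. Through \eqref{eq:unknowns} we obtain a solution of \eqref{eq:vel}.
It is unique among solutions with $(\bu,\theta)\in L^\infty_tH^3$, by the usual $L^2$ estimate
for the difference of two solutions.

Since $\lambda(t)\ge\lambda_4$, the norm $\norm\cdot_{\sigma-1}$ controls the $\G^{\lambda_4}$
norm. Lemma \ref{lem:comp} gives
\[
\norm{u_0^x-\bar u}_{\G^{\lambda_5}}+\norm{\theta_0-\bar\theta}_{\G^{\lambda_5}}\lesssim\eps^2,
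\]
which proves \eqref{eq:main1}. It also shows that $\phi:=\Phi-t\bar u$ satisfies
$\norm\phi_{\G^{\lambda_5}}\lesssim\eps^2t\le\delta^2$. Now
\begin{align*}
\omega(t,x+ty+\Phi,y)&=-\bar u'(y)+(a\Omega)\big(t,x+\phi(t,y),y+\bar u(y)\big),\\
\theta_{\neq}(t,x+ty+\Phi,y)&=\Theta_{\neq}\big(t,x+\phi(t,y),y+\bar u(y)\big).
\end{align*}
Hence \eqref{eq:main2} follows from \eqref{eq:decay}, \eqref{eq:mult} and Lemma \ref{lem:comp}
with $g=(\phi,\bar u)$. The change of variables $(x,y)\mapsto(z,v)$ has Jacobian
$a\approx1$. Since $u^x_{\neq}=-a\de_v^L\Psi$ and $u^y=\de_z\Psi$, \eqref{eq:decay} also gives
\eqref{eq:main3}.

It remains to prove \eqref{eq:main4}. The symbol of $(\de_z,\de_v^L)$ has Euclidean length
$|k|j$. So \eqref{eq:Y} gives
\[
\norm{\omega_{\neq}(t)}+\norm{\nabla\theta_{\neq}(t)}\approx\norm{j^{1/2}Y(t)} .
\]
The upper bound follows from \eqref{eq:jD} and \eqref{eq:B2}. For the lower bound, let
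$j_0=j(\eta/k)\geq1$, so that $jj_0\gtrsim\jap t$. Then
\begin{equation}\label{eq:lower}
\norm{j^{1/2}Y(t)}\gtrsim\jap t^{1/2}\norm{j_0^{-1/2}Y(t)}
\ge\jap t^{1/2}\big(\norm{j_0^{-1/2}Y(0)}-\norm{Y(t)-Y(0)}\big).
\end{equation}
By \eqref{eq:Y},
\[
\norm{j_0^{-1/2}Y(0)}\gtrsim\norm{\Omega(0)}_{H^{-1}}+\norm{\Theta(0)}\approx\mathcal I .
\]
The last step is by duality: $\omega^{in}_{\neq}\dd x\dd y=\Omega(0)\dd z\dd v$, and the $H^1$
norms in the two coordinate systems are comparable at $t=0$. By \eqref{eq:B2}, the last term
in \eqref{eq:lower} is $O(\delta\eps)$. It is at most half of $\norm{j_0^{-1/2}Y(0)}$ if
$\mathcal I\ge K_0\delta\eps$ with $K_0$ large. This proves Theorem \ref{thm:main}.\qed

%======================================================================
\section{The main weights and their properties}\label{sec:weights}
%======================================================================

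\subsection{Properties of $r$ and $m$}

\begin{lemma}\label{lem:rm}
For $t\ge0$ and $\rho,\rho'\ge1$,
\begin{gather}
\jap t^{-1}\le r(t,\rho)\le1,\qquad r(t,\rho)\le\jap{\rho-\rho'}\,r(t,\rho'),\label{eq:r1}\\
\rho\,|\de_\rho m(t,\rho)|\le t\,r(t,\rho)+5\rho^{1/2},\label{eq:m1}\\
|m(t,\rho)-m(t,\rho')|\le15|\rho-\rho'|^{1/2},\qquad0\le m(t,\rho)\le\log\jap t+16\rho^{1/2}.\label{eq:m2}
\end{gather}
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:r1} follows by letting $n\to\infty$. The other two bounds hold
for each term in the supremum.

Let $\chi(x)=\inf_{n\geq1}|x-1/n|$. Then $r(\tau,\rho)=(1+\rho\chi(\tau/\rho))^{-1}$, so
\[
m(t,\rho)=\int_0^{t/\rho}\frac{\rho\dd x}{1+\rho\chi(x)},\qquad
\rho\,\de_\rho m=-t\,r(t,\rho)+\int_0^tr(\tau,\rho)^2\dd\tau .
\]
Let $N=\lceil\rho^{1/2}\rceil$. For $\tau\ge\rho/N$ the supremum in \eqref{eq:rm} is attained
at some $n\le N$, and each such $n$ contributes at most $2$ to the integral of $r^2$. Hence
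$\int_0^\infty r^2\dd\tau\le\rho/N+2N\le5\rho^{1/2}$, which proves \eqref{eq:m1}.

For \eqref{eq:m2}, fix $t$ and use $nt\le|nt-\rho|+\rho$ to write
\[
t\,r(t,\rho)=\sup_{n\ge1}\frac{nt}{n+|nt-\rho|}\le1+\rho\,q(\rho),\qquad
q(\rho):=\sup_{n\ge1}\frac1{n+|nt-\rho|}.
\]
Thus $|\de_\rho m|\le6\rho^{-1/2}+q(\rho)$. The set $\{q>\alpha\}$ is covered by the intervals
$|\rho-nt|<1/\alpha$ with $n<1/\alpha$, so its measure is at most $2\alpha^{-2}$. For any
interval $I\subset[1,\infty)$ we deduce
\[
\int_I|\de_\rho m|\dd\rho\le12|I|^{1/2}+\int_0^\infty\min\{|I|,2\alpha^{-2}\}\dd\alpha\le15|I|^{1/2}.
\]
Finally, $r(\tau,1)=1/\tau$ for $\tau\ge1$, so $m(t,1)\le1+\log\jap t$. The last bound in
\eqref{eq:m2} follows.
\end{proof}

\subsection{Properties of $D$ and $A$}
From now on we omit $t$ from the arguments, and we write $P=B_{91M}$. Note that
$91M<\sigma-1$.

\begin{lemma}\label{lem:A}
For all $K=K'+J$,
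\begin{gather}
r(K)\le\jap Jr(K'),\qquad\frac{|k|}{D(K)}\le2r(K),\qquad\frac{\jap K}{D(K)}\le3\jap t\,r(K),\label{eq:rD}\\
\jap t^{-M}B_{134M}\le A\le B_{150M},\qquad A(K)\le B_{166M}(J)A(K').\label{eq:A1}
\end{gather}
If $|J|\le\jap{K'}$, then
\begin{equation}\label{eq:A2}
A(K)\le P(J)A(K'),\qquad
\jap{K'}\Big|\frac{A(K)}{A(K')}-1\Big|\lesssim\jap J^3P(J)\big(\jap{K'}^s+t\,r(K')\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\rho(K)-\rho(K')|\le|J|$ and $\jap K/3\le\rho(K)\le\jap K$. The first bound in
\eqref{eq:rD} thus follows from \eqref{eq:r1}. For the second, let $k\ne0$, so that
$|k|/D\le\jap{t-\eta/k}^{-1}$. If $\eta/k\ge1$, then $\eta/k=\rho(K)/|k|$, and the right-hand
side is at most $r(K)$. If $\eta/k<1$, it is at most $2/\jap t\le2r(K)$. The third bound
follows from the second, since $\jap K\le D+|k|t$ and $1\le\jap tr$.

The bounds \eqref{eq:A1} follow from \eqref{eq:m2} and \eqref{eq:elem}. If $|J|\le\jap{K'}$,
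then \eqref{eq:concave} replaces the constant $150M+16M$ by $75M+16M$. This gives the first
bound in \eqref{eq:A2}.

Every $\rho$ between $\rho(K')$ and $\rho(K)$ satisfies $\rho\gtrsim\jap{K'}/\jap J$ and
$r(t,\rho)\le\jap Jr(K')$. By \eqref{eq:m1} and \eqref{eq:elem},
\[
\jap{K'}\,|\log A(K)-\log A(K')|\lesssim\jap J^3\big(\jap{K'}^s+t\,r(K')\big).
\]
We conclude with the inequality $|\e^x-1|\le|x|\max\{1,\e^x\}$.
\end{proof}

\subsection{Commutators and compositions}

\begin{lemma}\label{lem:comm}
Let $w$ be a positive even multiplier, $V$ a real vector field and $\bV=(V,\dv V)$. Then
\begin{equation}\label{eq:comm}
|\jap{w(V\cdot\nabla f),wf}|+|\jap{w(f\dv V),wf}|
\lesssim\iint\fm\,|\wh\bV(J)|\,|w\wh f(K')|\,|w\wh f(K)|\dd K\dd K',
\end{equation}
where $J=K-K'$ and
\[
\fm=1+\jap{K'}\Big|\frac{w(K)}{w(K')}-1\Big| .
\]
If $w=\exp(\ell\jap K^s+\mu\jap K^{1/2})$, with $\ell,\mu\ge0$ in a bounded set, then
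\begin{equation}\label{eq:comm2}
|\jap{w(V\cdot\nabla f),wf}|\lesssim\norm{\jap K^3w\wh V}_{L^1}\norm{\jap K^{s/2}wf}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $w(V\cdot\nabla f)=[w,V\cdot\nabla]f+V\cdot\nabla wf$. Integration by parts gives
$\jap{V\cdot\nabla wf,wf}=-\frac12\jap{(\dv V)wf,wf}$. Plancherel's theorem and
$w(K)/w(K')\le\fm$ then yield \eqref{eq:comm}. For the second weight, \eqref{eq:elem} gives
\[
\fm\lesssim\jap Jw(J)\jap{K'}^s\le\jap J^2w(J)\jap K^{s/2}\jap{K'}^{s/2},
\]
and \eqref{eq:comm2} follows from Young's inequality.
\end{proof}

The following composition estimate is of a standard type; compare \cite[Appendix A]{BM}.

\begin{lemma}\label{lem:comp}
Let $\ell>\ell'>0$. There is $\kappa>0$ such that, if $g=(g_1(y),g_2(y))$ satisfies
$\norm g_{\G^\ell}\le\kappa$, then $\Xi=\mathrm{id}+g$ is a diffeomorphism of $\TT\times\RR$ and
\[
\norm{f\circ\Xi}_{\G^{\ell'}}+\norm{f\circ\Xi^{-1}}_{\G^{\ell'}}\lesssim_{\ell,\ell'}\norm f_{\G^\ell}.
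\]
\end{lemma}

\begin{proof}
The maps $\Xi_\tau=\mathrm{id}+\tau g$, $0\le\tau\le1$, are diffeomorphisms because
$\norm{g'}_{L^\infty}\lesssim\kappa$. For any smooth $h$, the function $h_\tau=h\circ\Xi_\tau$ solves
\[
\de_\tau h_\tau=V_\tau\cdot\nabla h_\tau,\qquad V_\tau=g-\frac{\tau g_2}{1+\tau g_2'}\,g' .
\]
Let $\ell''=(\ell+\ell')/2$. The norm $\norm{\jap K^3\e^{\ell''\jap K^s}\wh{\,\cdot\,}}_{L^1}$
is submultiplicative, and it is $O(\kappa)$ on $g$ and $g'$. By a Neumann series it is
$O(\kappa)$ on $V_\tau$.

Let $\ell(\tau)$ decrease linearly from $\ell''$ to $\ell'$, and let
$w=\e^{\ell(\tau)\jap K^s}$. By \eqref{eq:comm2},
\[
\frac12\frac{\mathrm d}{\mathrm d\tau}\norm{wh_\tau}^2
\le\big(C\kappa-(\ell''-\ell')\big)\norm{\jap K^{s/2}wh_\tau}^2\le0
\]
if $\kappa$ is small. To justify this, apply it to the frequency-truncated equation, whose
solutions converge weakly to the unique $L^2$ solution. The choice $h=f$ gives the bound on
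$f\circ\Xi$. The same argument run from $\tau=1$ to $\tau=0$, with $h=f\circ\Xi^{-1}$, gives
the other bound.
\end{proof}

%======================================================================
\section{Elliptic estimates}\label{sec:ell}
%======================================================================

We call a positive weight $w$ \emph{admissible} if
$w(k,\eta)\lesssim\e^{\lambda_2|\eta-\xi|^s}w(k,\xi)$ for all $k,\eta,\xi$. Replacing $\eta$ by
$\xi$ changes each of $\jap K$, $D$ and $r$ by a factor at most $\jap{\eta-\xi}$. Since
$s>1/2$ and $\lambda(t)\le\lambda_3<\lambda_2$, \eqref{eq:elem} and \eqref{eq:A1} show that
$1$, $A$ and $B_\mu$ ($\mu\le150M$) are admissible. So are their products with fixed real
powers of $\jap K$, $D$ and $r$. The constants are uniform in $t,\eps,\delta$, and only
finitely many such weights are used.

\begin{proposition}\label{prop:ell}
Let $w$ be admissible and $\eps$ sufficiently small. Then
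\begin{equation}\label{eq:mult}
\norm{w(gf)}\lesssim\eps\norm{wf}\qquad\text{for }g\in\{a-1,\ a^{-1}-1,\ a',\ c-1\}.
\end{equation}
Equation \eqref{eq:BS} determines $\Psi$ uniquely, and
\begin{gather}
\norm{wD\Psi}+\eps^{-1}\norm{wD(\Psi-\Delta_L^{-1}\Omega_{\neq})}\lesssim\norm{wW_{\neq}},\label{eq:ell1}\\
\norm{\mathbf 1_{|K|>1}\,wD\jap K^{-1}\bV}\lesssim\norm{wW},\label{eq:ell2}\\
\norm{w(D^{-1}e_1,e_2)}\lesssim\eps\norm{w|k|D^{-1}(W,\Theta)}.\label{eq:ell3}
\end{gather}
\end{proposition}

\begin{proof}
The coefficients depend only on $v$, and $\norm{\e^{\lambda_2|K|^s}\wh g}_{L^1}\lesssim\eps$ by
\eqref{eq:coeff}. So \eqref{eq:mult} is Young's inequality.

Equation \eqref{eq:BS} reads $(I-\mathcal T)\Delta_L\Psi=\Omega_{\neq}$, where
\[
\mathcal T=\big[(1-a^{-1})\de_z^2+\de_v^L(1-a)\de_v^L\big]\Delta_L^{-1}.
\]
For $k\ne0$ the symbol of $-\Delta_L$ lies between $D^2/5$ and $D^2$. Applying \eqref{eq:mult}
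with the weights $w$ and $wD$, we get $\norm{w\mathcal Tf}\lesssim\eps\norm{wf}$ on nonzero
modes. A Neumann series gives existence, uniqueness and
\[
\norm{w\Delta_L\Psi}+\eps^{-1}\norm{w(\Delta_L\Psi-\Omega_{\neq})}\lesssim\norm{w\Omega_{\neq}}.
\]
Replacing $w$ by $w/D$ yields \eqref{eq:ell1}.

Since $\bV_{\neq}=(a\nabla^\perp\Psi,a'\de_z\Psi)$, \eqref{eq:mult} and \eqref{eq:ell1} give
\eqref{eq:ell2} for $k\ne0$. For $k=0$ and $|\eta|>1$ we have $D=\jap K$ and
$|\wh\bV|=|\wh b|=|\wh\Omega|/|\eta|\le2|\wh W|$.

Finally, \eqref{eq:ell3} follows by applying \eqref{eq:mult} and \eqref{eq:ell1} to each term
in \eqref{eq:e12}. Here we use that $\de_z$ commutes with the coefficients and with
$\mathcal T$, and that $D\ge1$.
\end{proof}

%======================================================================
\section{Bound on the energy functional $E_{hi}$}\label{sec:hi}
%======================================================================

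In this section we prove \eqref{eq:B1}. The hypothesis \eqref{eq:hyp} enters only through
\eqref{eq:low}.

\subsection{The energy inequality}
Define
\[
\Gamma(K)=r(K)+\frac\nu\delta\jap K^s,\qquad G=\norm{\sqrt\Gamma A(W,\Theta)}^2 .
\]
By \eqref{eq:rD} and \eqref{eq:elem}, $\Gamma(K')\le\jap J\Gamma(K)$. We differentiate $E_{hi}$
using \eqref{eq:sys} and \eqref{eq:e12}, and collect the terms that are not due to transport.
\begin{itemize}
\item Since $\de_tA=-(Mr+\nu\delta^{-1}\jap K^s)A$, the weight contributes
$-G-(M-1)\norm{\sqrt rA(W,\Theta)}^2$.
\item Since $|\de_tD|\le|k|\le2rD$, the factor $D^{-1}$ in $W$ contributes at most
$2\norm{\sqrt rAW}^2$.
\item The terms $-\beta^2\de_z\Theta$ and $\de_z\Delta_L^{-1}\Omega_{\neq}$ contribute at most
\[
(\beta^2+5)\int\frac{|k|}D|A\wh W||A\wh\Theta|\dd K\le(\beta^2+5)\norm{\sqrt rA(W,\Theta)}^2 .
\]
\item The errors $e_1,e_2$ contribute $O(\eps G)$, by \eqref{eq:ell3} with $w=Ar^{-1/2}$ and
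\eqref{eq:rD}.
\end{itemize}
Because $M-1=2+(\beta^2+5)$, we obtain
\begin{equation}\label{eq:energy}
\ddt E_{hi}+G\le C\eps G+|\jap{AD^{-1}\dv(V\Omega),AW}|+|\jap{A(V\cdot\nabla\Theta),A\Theta}| .
\end{equation}

\subsection{Transport and reaction nonlinearities}\label{sub:NL}
We treat the last two terms together. Let $(d,h)$ be either $(D,W)$ or $(1,\Theta)$. By
\eqref{eq:comm} with $w=A/d$ and $f=dh$, it suffices to show that
\begin{equation}\label{eq:goal}
\iint\fm\,|\wh\bV(J)|\,|A\wh h(K')|\,|A\wh h(K)|\dd K\dd K'\lesssim\delta G .
\end{equation}
For both choices of $d$, the triangle inequality gives
\begin{equation}\label{eq:d}
\Big|\frac{d(K')}{d(K)}-1\Big|\le\frac{D(J)}{D(K)} .
\end{equation}

\subsubsection{Transport: $|J|\le\jap{K'}$}
We write
\[
\frac{w(K)}{w(K')}-1=\Big(\frac{A(K)}{A(K')}-1\Big)+\frac{A(K)}{A(K')}\Big(\frac{d(K')}{d(K)}-1\Big).
\]
By \eqref{eq:rD}, $\jap{K'}/D(K)\le3\jap J^2\jap t\,r(K')$. Hence \eqref{eq:A2} and \eqref{eq:d} give
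\[
\fm\lesssim\jap J^3P(J)\Big(\jap{K'}^s+t\,r(K')+D(J)\jap t\,r(K')\Big).
\]
By \eqref{eq:small}, we have $\nu(\jap{K'}^s+t\,r(K'))\lesssim\delta\Gamma(K')$ and
$\eps\jap t^{1/2}r(K')\lesssim\delta\Gamma(K')$. Therefore
\begin{equation}\label{eq:symbol}
\fm\lesssim\delta\,\jap J^4P(J)\Big(\frac1\nu+\frac{D(J)}{\eps\jap t^{-1/2}}\Big)\sqrt{\Gamma(K)\Gamma(K')} .
\end{equation}
By Young's inequality and \eqref{eq:low}, this region contributes to \eqref{eq:goal} at most a
constant times
\[
\delta\Big(\frac{\norm\bV_{\sigma-1}}\nu+\frac{\norm{D\bV}_{\sigma-1}}{\eps\jap t^{-1/2}}\Big)
\norm{\sqrt\Gamma Ah}^2\lesssim\delta G .
\]

\subsubsection{Reaction: $|J|>\jap{K'}$}
Here $\fm\le2\jap J+\jap{K'}w(K)/w(K')$. The term $2\jap J$ satisfies \eqref{eq:symbol}, because
$\delta\Gamma\ge\nu$, and is estimated as above. The other term contributes
\[
\mathcal R=\iint_{|J|>\jap{K'}}\jap{K'}A(K)\frac{d(K')}{d(K)}\,
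|\wh\bV(J)|\,|\wh h(K')|\,|A\wh h(K)|\dd K\dd K'.
\]
By \eqref{eq:A2} with the roles of $J$ and $K'$ exchanged, $A(K)\le P(K')A(J)$. By \eqref{eq:d}
and \eqref{eq:rD},
\[
\frac{d(K')}{d(K)}\le\frac{D(J)}{\jap J}\Big(\frac{\jap J}{D(J)}+\frac{\jap J}{D(K)}\Big)
\lesssim\frac{D(J)}{\jap J}\,\jap t\jap{K'}^2\sqrt{r(J)r(K)} .
\]
Note that $|J|>1$ in this region. Young's inequality, \eqref{eq:ell2} with $w=\sqrt rA$, and
\eqref{eq:low} give
\begin{align*}
\mathcal R&\lesssim\jap t\,\norm{\jap K^3P\wh h}_{L^1}\,
\norm{\mathbf 1_{|K|>1}\sqrt rAD\jap K^{-1}\bV}\,\norm{\sqrt rAh}\\
&\lesssim\eps\jap t^{1/2}\norm{\sqrt rAW}\norm{\sqrt rAh}\lesssim\delta G .
\end{align*}

This proves \eqref{eq:goal}. For small $\delta$, \eqref{eq:energy} now shows that $E_{hi}$ is
nonincreasing, which is \eqref{eq:B1}.

%======================================================================
\section{Bound on the energy functional $E_{lo}$}\label{sec:lo}
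%======================================================================

It remains to prove \eqref{eq:B2}.

\subsection{Interpolation}
By \eqref{eq:B1}, \eqref{eq:init} and \eqref{eq:A1}, we have
$\norm{(W,\Theta)}_{134M}\lesssim\eps\jap t^M$. Let $\vartheta=2/(34M+1)$, so that
$\sigma+1=(1-\vartheta)(\sigma-1)+134M\vartheta$ and $\vartheta(M+\frac12)\le\frac14$.
H\"older's inequality and \eqref{eq:low} give
\begin{equation}\label{eq:interp}
\norm{(W,\Theta)}_{\sigma+1}
\le\norm{(W,\Theta)}_{\sigma-1}^{1-\vartheta}\norm{(W,\Theta)}_{134M}^{\vartheta}
\lesssim\eps\jap t^{-1/4}.
\end{equation}
Lemma \ref{lem:decay} with $\gamma=\frac14$ then shows that, for every fixed $\mu\in[1,\sigma+1)$,
\begin{equation}\label{eq:mid}
\norm\Omega_\mu\lesssim\eps\jap t^{3/4},\qquad\norm\Theta_\mu\lesssim\eps\jap t^{-1/4},\qquad
\norm{V_{\neq}}_\mu\lesssim\eps\jap t^{-5/4},\qquad\norm b_\mu\lesssim\eps^2 .
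\end{equation}

\subsection{The equation for the profile}
Since $\de_tH=-H\cM$, the linear Couette terms cancel in the equation for $Y=HX$. We find
\begin{equation}\label{eq:profile}
\de_tY+b\de_zY=F^b+F^e+F^{nl},
\end{equation}
where
\begin{gather*}
F^b=b\de_zY-H\big(b\de_zH^{-1}Y\big),\qquad F^e=H(e_1,\beta\de_ze_2),\\
F^{nl}=-H\big(\dv(V_{\neq}\Omega),\ \beta\de_z(V_{\neq}\cdot\nabla\Theta)\big)_{\neq}.
\end{gather*}

By \eqref{eq:H2},
\[
|k|\,\big|H(t-\eta/k)H(t-\xi/k)^{-1}-I\big|\lesssim\jap{\eta-\xi}^{3/2}.
\]
Young's inequality, \eqref{eq:mid} and \eqref{eq:hyp} thus give
$\norm{F^b}_\sigma\lesssim\norm b_{\sigma+1/2}\norm Y_\sigma\lesssim\eps^3$.

For the other two terms, \eqref{eq:H1} and \eqref{eq:jD} imply that, for $k\ne0$,
\[
|H(\wh f_1,i\beta k\wh f_2)|\lesssim\jap t^{1/2}\jap K^{3/2}\big(D^{-1}|\wh f_1|+|\wh f_2|\big).
\]
We combine this with $D^{-1}\lesssim\jap K/\jap t$. By \eqref{eq:ell3} and \eqref{eq:interp},
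\[
\norm{F^e}_\sigma\lesssim\eps\jap t^{-1/2}\norm{(W,\Theta)}_{\sigma+1}\lesssim\eps^2\jap t^{-3/4}.
\]
By \eqref{eq:algebra} and \eqref{eq:mid},
\[
\norm{F^{nl}}_\sigma\lesssim\norm{V_{\neq}}_{\sigma+1/2}
\Big(\jap t^{-1/2}\norm\Omega_{\sigma+1/2}+\jap t^{1/2}\norm\Theta_{\sigma+1/2}\Big)
\lesssim\eps^2\jap t^{-1}.
\]
Hence $F=F^b+F^e+F^{nl}$ satisfies, by \eqref{eq:small},
\begin{equation}\label{eq:F}
\int_0^t\norm{F(\tau)}_\sigma\dd\tau\lesssim\eps^3t+\eps^2\jap t^{1/4}\lesssim\delta\eps .
\end{equation}

\subsection{Closing the bootstrap}
We test \eqref{eq:profile} with $B_\sigma^2Y$. By \eqref{eq:comm2} with $V=(b,0)$, and by
\eqref{eq:mid},
\[
\ddt E_{lo}+\frac\nu\delta\norm{\jap K^{s/2}Y}_\sigma^2
\le C\eps^2\norm{\jap K^{s/2}Y}_\sigma^2+\norm F_\sigma\norm Y_\sigma .
\]
Since $\nu\ge\eps^2$, the first term on the right is absorbed when $\delta$ is small. By
\eqref{eq:init} and \eqref{eq:F},
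\[
\norm{Y(t)}_\sigma\le C_0\eps+C\delta\eps\le2C_0\eps .
\]
Finally, $\norm{b\de_zY}\lesssim\eps^3$. Integrating \eqref{eq:profile} in $L^2$ gives
$\norm{Y(t)-Y(0)}\lesssim\eps^3t+\delta\eps\lesssim\delta\eps$. This proves \eqref{eq:B2}, and
completes the proofs of Proposition \ref{prop:boot} and Theorem \ref{thm:main}.\qed

\begin{remark}[The endpoint $s=1/2$]
The strict inequality $s>1/2$ was used only in \eqref{eq:init} and for the admissibility of
the weights in Section \ref{sec:ell}. In both places it absorbs a factor at most
$\jap K^C\e^{166M\jap K^{1/2}}$ into the gap between two of the radii $\lambda_i$. If that gap
exceeds $166M$, the same is possible for $s=1/2$. Theorem \ref{thm:main} therefore also holds
for $s=1/2$, provided $\lambda_0-\lambda'\ge1100(\beta^2+8)$.
\end{remark}

\end{document}
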